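# Complete classification of algebraically general, gravito-electric dust

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dust space-times of Petrov type I whose Weyl tensor is purely electric with respect to the flow are determined, for arbitrary vorticity and cosmological constant. Apart from the Bianchi type I models, they are all given by one line element, built from two curves in a four-dimensional vector space and a solution of a Liouville-type equation. For $\Lambda>0$ the general rotating solution contains six free functions of one variable. For vanishing vorticity the result proves the generalized silent universe conjecture. For vanishing density it shows that only the Kasner models and their $\Lambda$-generalizations occur.

## 1. Introduction

A dust space-time is called *gravito-electric* when the magnetic part $H_{ab}$ of its Weyl tensor with respect to the flow vanishes. The evolution along each flow line is then governed by ordinary differential equations, and such models are therefore called 'silent' [1]. However, preserving $H_{ab}=0$ in time generates a chain of constraints of rapidly growing degree.

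Without rotation, the Petrov type D solutions are the Szekeres models [2]. Van Elst *et al.* [3] and Sopuerta [4] conjectured that the only type I solutions are the Bianchi type I models. For $\Lambda=0$ this was proved in vacuum by Mars [5], and in the presence of three Killing vectors by Wylleman and Van den Bergh [6]. For $\Lambda>0$ the latter authors found two inhomogeneous families [7], and the *generalized silent universe conjecture* (see [8]) asserts that there are no others. Apostolopoulos and Carot [9] proposed a proof for $\Lambda=0$, and for $\Lambda\neq0$ under an extra assumption on the shear. Their argument is disputed in [8] and is not used here.

The class $\mathcal A$ of rotating type I models was investigated by Wylleman [8]. He proved that $\Lambda\ne0$ and that the vorticity is parallel to a geodesic Weyl principal vector. He divided $\mathcal A$ into three subclasses and integrated one of them, obtaining a metric with three free functions [10]. The consistency of the other two was left open. He also conjectured that the only purely electric type I Einstein spaces with geodesic principal observers are the Kasner models, with or without $\Lambda$.

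In this paper the whole of $\mathcal A$ is integrated and both conjectures are proved. The alignment result of [8] is used for the rotating models, whereas the irrotational case is treated independently of it. The chain of constraints is never computed. Instead, an inhomogeneous irrotational model outside the known families is shown to produce an algebraic curve of solutions of the evolution equations, and the poles of this curve lead to a contradiction.

Section 2 sets up the structure equations, and section 3 contains the two main propositions. Invariants and subclasses are treated in section 4 and limit cases in section 5. The results are collected in a theorem in the final section.

## 2. Mathematical setting

The signature is $(-,+,+,+)$ and $8\pi G=c=1$. Let $\mathcal G$ be the class of smooth Petrov type I space-times with a geodesic unit time-like field $u^a$ such that
$$R_{ab}-\tfrac12Rg_{ab}+\Lambda g_{ab}=\mu u_au_b,\qquad H_{ab}=0. \tag{1}$$
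The density $\mu$ may have either sign or vanish. The subclass $\mathcal A$ is defined by $\mu\neq0$ and non-zero vorticity $\omega^a$. All results are local and hold around each point of an open dense set.

Take an orthonormal coframe $(\theta^0,\theta^\alpha)$, $\alpha=1,2,3$, adapted to $u$, with connection forms $\pi^\alpha=\Gamma^\alpha{}_0$ and $\Gamma^{\alpha\beta}$. With $E_{\alpha\beta}$ the electric Weyl tensor, put
$$S_{\alpha\beta}=-E_{\alpha\beta}+\left(\tfrac\Lambda3-\tfrac\mu6\right)\delta_{\alpha\beta},\qquad S^\alpha=S_{\alpha\beta}\theta^\beta .$$
Then $\mu=2(\Lambda-\operatorname{tr}S)$, and type I means that the eigenvalues $S_\alpha$ are distinct. In the Weyl principal frame, (1) says that the curvature operator is diagonal, with eigenvalue $S_\alpha$ on the $0\alpha$-plane and $\Lambda-S_\alpha-S_\beta$ on the $\alpha\beta$-plane. Thus (1) is equivalent to
$$d\theta^0=\theta^\alpha\wedge\pi^\alpha,\qquad d\theta^\alpha=\theta^0\wedge\pi^\alpha-\Gamma^{\alpha\beta}\wedge\theta^\beta, \tag{2}$$
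$$d\pi^\alpha+\Gamma^{\alpha\beta}\wedge\pi^\beta=\theta^0\wedge S^\alpha, \tag{3}$$
$$d\Gamma^{\alpha\beta}+\Gamma^{\alpha\gamma}\wedge\Gamma^{\gamma\beta}+\pi^\alpha\wedge\pi^\beta=\Lambda\theta^\alpha\wedge\theta^\beta-S^\alpha\wedge\theta^\beta-\theta^\alpha\wedge S^\beta, \tag{4}$$
with $S_{\alpha\beta}$ symmetric.

We call a member of $\mathcal G$ *aligned* if $\Lambda\neq0$ and $E_{ab}$ has a unit spatial eigenvector $v$ with
$$\nabla_uv=\nabla_vv=0,\qquad v^b\nabla_bu_a=v^b\nabla_au_b=0. \tag{5}$$
We quote the following from [8] (section 3 and theorem 5.1).

**Theorem 2.1** (Wylleman). *Every member of $\mathcal A$ is aligned, and $\mathcal G$ has no rotating member with $\mu=0$.*

## 3. Main result

### A. Aligned models

Let $\epsilon=\operatorname{sign}\Lambda$, with $\lambda=1$ for $\epsilon=1$ and $\lambda=i$ for $\epsilon=-1$. Give $\mathbb R^4$ a scalar product $\langle\,,\rangle$ of signature $(\epsilon,+,+,+)$, extended bilinearly to $\mathbb C^4$. We consider the following data.

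- For $\epsilon=1$, the coordinates $y,z$ are real, and $N(y)$, $M(z)$ are smooth, linearly independent vectors in $\mathbb R^4$.
- For $\epsilon=-1$, the coordinate $y$ is complex and $z=\bar y$. The vector $N(y)\in\mathbb C^4$ is holomorphic, $M=\bar N$, and $\operatorname{Re}N$, $\operatorname{Im}N$ span a space-like plane.

In both cases $N$ and $M$ determine a real plane $\Pi(y,z)$. Let $X_0(y,z)$, $T_0(y,z)$ be an orthonormal basis of $\Pi^\perp$ with $\langle X_0,X_0\rangle=\epsilon$, and let $\psi(y,z)$ be a real solution of
$$\psi_{yz}=-\epsilon\,\langle N,M\rangle\,e^{2\psi}. \tag{6}$$
Put
$$X=\cos(\lambda x)X_0+\lambda^{-1}\sin(\lambda x)T_0,\qquad \mathbf P=e^{\psi+\lambda t}N\,dy+e^{\psi-\lambda t}M\,dz. \tag{7}$$

**Proposition 3.1.** *Every aligned model has the line element*
$$|\Lambda|\,ds^2=-\left[dt+\lambda^{-1}(\psi_z\,dz-\psi_y\,dy)\right]^2+\langle dX+\mathbf P,\;dX+\mathbf P\rangle, \tag{8}$$
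*with $u\propto\partial_t$ and $v\propto\partial_x$. Conversely, for any data as above, (8) satisfies (1) and (5) wherever it is non-degenerate.*

*Proof.* Scale the metric so that $\Lambda=\epsilon$, and take $e_1=v$. Let $i,j=2,3$ and write $\nu^i=\Gamma^{i1}$, $\phi=\Gamma^{23}$. Call a form horizontal if its contractions with $u$ and $v$ vanish. By (5), $\pi^1=0$ and $\pi^i,\nu^i$ are horizontal. The 1-component of (3) reads $-\nu^i\wedge\pi^i=S_1\theta^0\wedge\theta^1$, so both sides vanish.

Define $P^i=S^i/\Lambda$ and $Q^i=\theta^i-P^i$, and let $D$ be the exterior covariant derivative of $\Gamma^{ij}$. The remaining equations (2)–(4) are
$$\begin{gathered}d\theta^0=\theta^i\wedge\pi^i,\qquad d\theta^1=\nu^i\wedge\theta^i,\qquad D\theta^i=\theta^0\wedge\pi^i+\theta^1\wedge\nu^i,\\ D\pi^i=\epsilon\,\theta^0\wedge P^i,\qquad D\nu^i=-\epsilon\,\theta^1\wedge Q^i,\\ d\phi=(\epsilon Q^2\wedge Q^3+\nu^2\wedge\nu^3)-(\epsilon P^2\wedge P^3+\pi^2\wedge\pi^3).\end{gathered} \tag{9}$$
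Symmetry of $S$ means $P^i\wedge Q^i=0$.

Since $[u,v]=0$, we may put $u=\partial_t$, $v=\partial_x$ over a two-dimensional base. As $d\phi$ is horizontal, a rotation of $e_2,e_3$ makes $\phi$ horizontal. Then $\phi$, $a=\theta^0-dt$ and $\theta^1-dx$ are forms on the base. Contracting (9) with $u$ and $v$ gives
$$\partial_t\theta^i=\pi^i,\quad \partial_x\theta^i=\nu^i,\quad \partial_t\pi^i=\epsilon P^i,\quad\partial_x\nu^i=-\epsilon Q^i,\quad \partial_x\pi^i=\partial_t\nu^i=0 .$$
Hence $P^i$ is independent of $x$, $Q^i$ is independent of $t$, $\pi^i=\partial_tP^i$ and $\nu^i=\partial_xQ^i$. Differentiating $P^i\wedge Q^i=0$ gives $\pi^i\wedge Q^i=P^i\wedge\nu^i=0$.

The $t$-derivative of the last equation of (9) is $\partial_t(P^2\wedge P^3)=0$. One more derivative shows that the second bracket in that equation vanishes. Differentiating also the equations for $D\pi^i$ and $D\nu^i$, we find that (9) separates into
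$$DQ^i=\theta^1\wedge\nu^i,\quad D\nu^i=-\epsilon\theta^1\wedge Q^i,\quad d\theta^1=\nu^i\wedge Q^i,\quad d\phi=\epsilon Q^2\wedge Q^3+\nu^2\wedge\nu^3, \tag{10}$$
$$DP^i=\theta^0\wedge\pi^i,\quad \partial_t^2P^i=\epsilon P^i,\quad d\theta^0=P^i\wedge\pi^i,\quad \partial_t(P^2\wedge P^3)=0. \tag{11}$$

Equations (10) are exactly the integrability conditions for an orthonormal frame $(X,T,E_2,E_3)$ of $\mathbb R^4$ satisfying
$$dX=\theta^1T+Q^iE_i,\quad dT=-\epsilon\theta^1X+\nu^iE_i,\quad dE_i=-\epsilon Q^iX-\nu^iT+\Gamma^{ji}E_j. \tag{12}$$
The $E_i$ depend only on the base point, and $X$ has the form (7). With $\mathbf P=P^iE_i$, the metric is $-(\theta^0)^2+\langle dX+\mathbf P,dX+\mathbf P\rangle$. Moreover
$$d\mathbf P=DP^i\,E_i+\epsilon P^i\wedge Q^i\,X+P^i\wedge\nu^i\,T .$$
The first equation of (11) and the condition $P^i\wedge Q^i=0$ are therefore together equivalent to
$$d\mathbf P=\theta^0\wedge\partial_t\mathbf P. \tag{13}$$

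By (11), $\mathbf P=e^{\lambda t}\mathbf P_++e^{-\lambda t}\mathbf P_-$ with $\mathbf P_\pm$ defined on the base. The form $P^2\wedge P^3=S_2S_3\,\theta^2\wedge\theta^3$ is independent of $t$, and it is non-zero because $S_1=0$ and the type is I. So each of $\mathbf P_\pm$ is a vector times a one-form, and both the two vectors and the two one-forms are independent. Choose coordinates with $\mathbf P_+=\tilde N\,dy$ and $\mathbf P_-=\tilde M\,dz$; for $\epsilon=-1$ these are isothermal coordinates.

Now (13) reads $\tilde N_z=\lambda a_z\tilde N$, $\tilde M_y=-\lambda a_y\tilde M$. Hence $\tilde N=e^UN(y)$ and $\tilde M=e^VM(z)$, where $U_z=\lambda a_z$, $V_y=-\lambda a_y$, and $V=\bar U$ if $\epsilon=-1$. Put $\psi=(U+V)/2$ and take $t+(U-V)/2\lambda$ as the new $t$. This yields (7) and (8), and $d\theta^0=P^i\wedge\pi^i$ becomes (6).

Conversely, given the data, choose an orthonormal basis $E_i(y,z)$ of $\Pi$, put $T=\partial_xX$, and define $\theta^1,Q^i,\nu^i,\phi$ by (12). Then (10) holds identically. Equations (6) and (7) give (13) and (11), and hence (9) with a symmetric $S$. $\square$

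### B. Irrotational models

For $\omega^a=0$ the Bianchi identities imply that the Weyl principal frame diagonalizes the shear and is parallel along $u$ [2–4]. Thus $\theta^0=dt$, $\theta^\alpha=A_\alpha\vartheta^\alpha$ and $\pi^\alpha=\dot A_\alpha\vartheta^\alpha$, with $\vartheta^\alpha$ independent of $t$. There is no summation in this subsection. By (3), $S_\alpha=\ddot A_\alpha/A_\alpha$.

For functions of $t$ define the symmetric bilinear maps
$$B(f,g)=f\ddot g+g\ddot f+\dot f\dot g-\Lambda fg,\qquad b(f,g)=\frac{d}{dt}B(f,g).$$
We call $f,g$ *orthogonal* if $b(f,g)\equiv0$, and $f$ *null* if $b(f,f)\equiv0$. The functions orthogonal to $f\ne0$ solve a linear third order equation. They form a three-dimensional space $f^\perp$, with Wronskian proportional to $f^{-2}$. With $Lf=\ddot f-\Lambda f/3$ and $W=g\dot f-f\dot g$, direct expansion gives
$$b(f,g)=(f^2Lg)^{\displaystyle\cdot}/f+(g^2Lf)^{\displaystyle\cdot}/g, \tag{14}$$
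$$\begin{aligned}g^2B(f,f)-2fgB(f,g)+f^2B(g,g)&=W^2,\\ g^2b(f,f)-2fg\,b(f,g)+f^2b(g,g)&=4W\dot W.\end{aligned} \tag{15}$$

Contracting (4) with $u$ shows that the $\Gamma^{\alpha\beta}$ are independent of $t$. By (4) the same holds for $B(A_\alpha,A_\beta)$, $\alpha\ne\beta$. Hence *on each flow line the $A_\alpha$ are mutually orthogonal*. They solve an analytic system of ordinary differential equations, so we treat them as holomorphic germs in $t$. Put $q_\alpha=b(A_\alpha,A_\alpha)$.

The $A_\alpha$ are linearly independent. Indeed, a two-term relation would make two $S_\alpha$ equal. A three-term relation would make all $q_\alpha$ vanish, and (15) would then give $S_2=S_3$.

The $\vartheta^2\wedge\vartheta^3$-component of the equation (2) for $d\theta^1$ is a linear relation among the $A_\alpha$ with $t$-independent coefficients. It must be trivial, so $\vartheta^1\wedge d\vartheta^1=0$, and cyclically. We thus recover the diagonal form $\vartheta^\alpha=dx^\alpha$ of [2]. The $t$-independence of the connection now reads $\partial_\alpha A_\beta=\gamma_{\alpha\beta}A_\alpha$ for $\alpha\ne\beta$, with $\dot\gamma_{\alpha\beta}=0$. Consequently
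$$\partial_\alpha q_\beta=2\gamma_{\alpha\beta}\,b(A_\alpha,A_\beta)=0\qquad(\alpha\neq\beta). \tag{16}$$
We shall show that, if no $A_\alpha$ is null, $q_2$ and $q_3$ leave only countably many possibilities for $A_2$ and $A_3$. This requires some elementary facts about $b$.

*Exponents.* Let $\tau=t-t_1$. Consider series in powers of $\tau$ whose coefficients are polynomials in $\log\tau$, and call the lowest power the *exponent*. If $f,g$ have leading terms $\tau^p\log^k\tau$ and $\tau^{p'}\log^{k'}\tau$, the coefficient of $\tau^{p+p'-3}\log^{k+k'}\tau$ in $b(f,g)$ is
$$c(p,p')=(p+p'-2)(p^2+pp'+p'^2-p-p').$$
Orthogonality therefore requires $c(p,p')=0$. For exponents in $\frac13\mathbb Z$ this means
$$p+p'=2\quad\text{or}\quad\{p,p'\}=\{0,0\},\ \{0,1\},\ \{\tfrac23,\tfrac23\},\ \{-\tfrac13,\tfrac23\}. \tag{17}$$
In the case $\{0,0\}$ the leading terms have no logarithm, since $b(f,g)$ would begin with $2(k+k')\tau^{-3}\log^{k+k'-1}\tau$.

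For $\Lambda=0$ the condition $c=0$ also applies to the highest powers as $t\to\infty$. For $\Lambda\ne0$ a complex rescaling of $t$ gives $\Lambda=3$. Orthogonal functions with leading terms $t^ke^{pt}$ and $t^{k'}e^{p't}$ as $t\to\pm\infty$ then satisfy
$$(p+p')(p^2+pp'+p'^2-3)=0. \tag{18}$$
For $p=0$ the roots are $p'=0,\pm\sqrt3$, and for $p=\pm1$ they are $p'=1,-1,\mp2$.

*Null functions.* By (14), $Z\neq0$ is null if and only if $Z^2LZ$ is constant. So $Z$ is a constant, or lies in $\mathcal D=\ker L$, or is a non-constant solution of
$$\dot Z^2=\kappa/Z-k+\Lambda Z^2/3,\qquad\kappa\ne0. \tag{19}$$
In the last case we call $Z$ a *Friedmann function*. Note that $b(\mathcal D,\mathcal D)=0$, and that for $Z\in\mathcal D$ the space $Z^\perp$ is given by $Z^2L\varphi=\text{const}$.

On the irreducible curve (19), the differential $dt=dZ/\dot Z$ vanishes only at $Z=0$ and has poles at $Z=\infty$. A Friedmann function can therefore be continued along any path in the complex $t$-plane until it reaches a zero, and some path does reach one. We call such a point a *bang*. With $w=\tau^{2/3}$, $Z$ is there a multiple of a convergent series $w-\frac{9k}{20}w^2+\cdots$. This series is the solution with $\kappa=4/9$ and is determined by $k$.

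Let $\mathcal R$ be the space of convergent power series in $w$ without constant term. Then $b(\mathcal R,\mathcal R)\subset\tau^{-3}w^3\mathcal R$, and $c(\frac23,p)$ vanishes only for $p=-\frac13,\frac23,\frac43$. The Frobenius method thus gives:

**(F)** If $A\in\mathcal R$ has exponent $\frac23$, then $A^\perp$ has a basis without logarithms and with exponents $-\frac13,\frac23,\frac43$. The last two basis elements lie in $\mathcal R$. If $\chi$ is a sum of elements of $b(\mathcal R,\mathcal R)$, then $b(A,\varphi)=\chi$ has a solution in $\mathcal R$.

**Lemma 3.2.** *If $q_1=0$, then $A_1$ is independent of $t$ and $\Lambda\ne0$.*

*Proof.* Suppose that $A_1$ is a Friedmann function and continue it to a bang. Subtracting multiples of $A_1$ from $A_2$ and $A_3$ preserves orthogonality and leaves each with exponent $-\frac13$ or $\frac43$. This contradicts (17).

Suppose that $A_1\in\mathcal D$. As $S_2,S_3\neq S_1=\Lambda/3$, we may scale so that $LA_2=LA_3=A_1^{-2}$. Then (14) gives $0=b(A_2,A_3)=2[(A_2+A_3)/A_1]^{\displaystyle\cdot}/A_1$, contrary to linear independence. So $A_1$ is a constant outside $\mathcal D$. $\square$

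In the next two lemmas $A,f,g$ are any mutually orthogonal non-null germs, and $q_2=b(f,f)$, $q_3=b(g,g)$.

**Lemma 3.3.** *The functions $q_2$ and $q_3$ are linearly independent.*

*Proof.* Otherwise $q_3=-\kappa^2q_2$ for some complex $\kappa\neq0$. Then $Z_\pm=g\pm\kappa f$ are null and orthogonal to $A$, while $b(Z_+,Z_-)\ne0$.

If one of them is a Friedmann function, continue both to the first bang on a suitable path. There $A$ has exponent $-\frac13$, $\frac23$ or $\frac43$. By (17) neither of $Z_\pm$ has exponent 0 or 1, so both have a bang. Normalize their leading coefficients to 1. Then $Z_+-Z_-$ has exponent $\frac43$ and is orthogonal to $A$ and to $Z_++Z_-$. By (17), every non-zero combination of these two has exponent $\frac23$. Hence $A\propto Z_++Z_-$, which contradicts $b(A,Z_+)=0$.

In the remaining case we may take $\Lambda=3$, $Z_+=1$ and $Z_-\in\operatorname{span}(e^t,e^{-t})$. Then $A\in\operatorname{span}(1,e^{\pm\sqrt3t})$, which cannot be orthogonal to $Z_-$ by (18). $\square$

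Let $K$ be the countable field generated over $\mathbb Q$ by $\Lambda$, $q_2$, $q_3$ and their derivatives. Step (c) of the next proof adapts the Fuchs–Poincaré treatment of equations without movable singularities, in its valuation-theoretic form [11].

**Lemma 3.4.** *Suppose that $f$ and $g$ are not both algebraic over $K$. Then there are meromorphic maps $\zeta\mapsto f(\zeta),g(\zeta)$, not both constant, from a compact Riemann surface to a finite-dimensional space of germs, such that*
$$b(f,f)=q_2,\qquad b(g,g)=q_3,\qquad b(f,g)=0. \tag{20}$$
*For generic $\zeta$, the derivatives $f_\zeta$ and $g_\zeta$ are multiples of one non-null function orthogonal to $f$ and $g$.*

*Proof.* Let $F$ be the differential field generated over $K$ by $f$ and $g$.

(a) *$\dot A/A$ lies in $F$.* Suppose that $f^\perp\cap g^\perp$ contains a second independent element $\tilde A$. Then $A$ and $\tilde A$ span the kernel of
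$$\varphi\mapsto\frac{b(f,\varphi)}f-\frac{b(g,\varphi)}g=\frac2{fg}\left(W\ddot\varphi+\dot W\dot\varphi+\cdots\right),$$
so their Wronskian is proportional to $1/W$. Applying this operator to $g$ shows that the Wronskian of $A,\tilde A,g\in f^\perp$ is proportional to $fq_3/W^2$. Hence $q_3f^3/W^2$ is constant, and likewise $q_2g^3/W^2$.

Their ratio shows that $W/fg=\dot f/f-\dot g/g$ lies in $K$. The first of them then gives $\dot f/f-2\dot g/g\in K$. So $\dot f/f$ and $\dot g/g$ lie in $K$, and therefore so do $q_2/f^2$ and $q_3/g^2$, against the hypothesis. Thus $f^\perp\cap g^\perp$ is spanned by $A$. The Euclidean algorithm for the operators $b(f,\cdot)$ and $b(g,\cdot)$ then gives a first order equation for $A$ over $F$.

(b) *$F$ has transcendence degree one over a differential subfield $K'\supset K$.* Put $G_2=B(f,f)$, $G_3=B(g,g)$ and $G=B(f,g)$. Their derivatives lie in $K$. Adjoining them one at a time gives a tower of differential fields from $K$ to $K_0=K(G_2,G_3,G)$, each step having transcendence degree at most one. It suffices to prove the same for $F/K_0$.

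Let $r=g/f$ and $\Phi(r,t)=G_2r^2-2Gr+G_3$, and put $\ell=\log\Phi$, with subscripts denoting partial derivatives. By (15), $f^2\dot r^2=\Phi$ and $4\dot W/W=\ell_t$, where $W=-f^2\dot r\neq0$. It follows that
$$\ddot r=\ell_r\dot r^2+\tfrac34\ell_t\dot r,\qquad \dot f/f=-\tfrac14\ell_t-\tfrac12\ell_r\dot r .$$
Substituting these in $B(f,f)/f^2=\Phi_{rr}\dot r^2/2\Phi$ gives
$$12(2\ell_{rr}+\ell_r^2)\dot r^2+24\ell_{rt}\dot r+8\ell_{tt}-3\ell_t^2+16\Lambda=0 .$$
As a rational function of $r$, $\ell_{rt}$ is non-zero, since otherwise $G_2\propto G_3$, contrary to lemma 3.3. So either $r$ is algebraic over $K_0$, or $\dot r$ is algebraic over $K_0(r)$. In both cases $F$ is algebraic over $K_0(r)$.

(c) *$f$ and $g$ satisfy linear differential equations over $K'$.* Consider a place of $F/K'$ with local parameter $\varpi$. If $\dot\varpi$ vanishes at the place, differentiation does not increase pole orders there.

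Otherwise $\dot\varpi$ has order $1-e$ with $e\ge1$, and $\dot\tau=1$ can be solved recursively in the completion by an element $\tau$ of order $e$. After a finite extension of the coefficient field, the completion consists of Laurent series in $\tau^{1/e}$. The constants $\sum_n(-\tau)^na^{(n)}/n!$, with $a$ in the coefficient field, form another coefficient field. Using it, we may regard $f$ and $g$ as formal Puiseux series with constant coefficients, while $q_2$ and $q_3$ are power series in $\tau$ of exponent 0.

Since $c(p,p)=2p(p-1)(3p-2)$, the exponents of $f$ and $g$ lie in $\{0,\frac23,1,\frac32\}$. By orthogonality, either both lie in $\{0,1\}$ or both equal $\frac23$.

In the second case some $Y=g-\kappa f$, $\kappa\ne0$, has exponent $\eta>\frac23$. From $b(Y,f)=-\kappa q_2$ we get $\eta=\frac43$ or $\frac73$. But then the power series $b(Y,Y)=q_3+\kappa^2q_2$ has the non-integer exponent $2\eta-3$, which is impossible.

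In the first case, a lowest non-integer power $\tau^\eta$ in $f$ or $g$ would produce a non-integer power in $q_2$ or $q_3$, because $c(0,\eta)=\eta(\eta-1)(\eta-2)$ and $c(1,\eta)=\eta^2(\eta-1)$. So $f$ and $g$ are power series, and none of their derivatives has a pole at the place.

The poles of all derivatives of $f$ and $g$ are thus bounded by one divisor. These derivatives therefore span a finite-dimensional space over $K'$.

(d) *The family.* Move the base point slightly, so that these linear equations are regular, and let $\mathcal M$ be the field of meromorphic germs there. Form a free composite of the differential fields $F$ and $\mathcal M$ over $K'$. In it, $f$ and $g$ are finite combinations of holomorphic germs with constant coefficients. The constants of the composite are linearly disjoint from $\mathcal M$ over $\mathbb C$ [12]. The coefficients therefore generate a field of transcendence degree one over $\mathbb C$, which is the function field of a compact Riemann surface.

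This defines $f(\zeta)$ and $g(\zeta)$, and every identity of $F$ holds identically in $(\zeta,t)$. In particular (20) holds. By (a), for generic $\zeta$ there is a non-null $A(\zeta)$ orthogonal to $f(\zeta)$ and $g(\zeta)$, with $\dot A/A$ meromorphic in $(\zeta,t)$.

By (20), $f_\zeta\in f^\perp$. We claim that $f_\zeta\in\operatorname{span}(A,g)$. If $f_\zeta\ne0$, then (20) shows that $f$ is not a function of $\zeta$ times a function of $t$. Its zeros on the surface therefore move with $t$. For an open set of $\zeta$, then, $f$ has a zero $t_1$ with $q_2(t_1)\ne0$. This zero is simple, because $q_2=4\dot f\ddot f$ there.

At $t_1$ the equation $b(f,\varphi)=0$ is Fuchsian with indices $0,0,1$. As $\dot A/A$ is meromorphic, $A$ is holomorphic at $t_1$. The Wronskian of $A,g,f_\zeta$ is thus holomorphic at $t_1$ and proportional to $f^{-2}$, so it vanishes. This proves the claim.

Hence $f_\zeta=\alpha A+\beta g$, and likewise $g_\zeta=\alpha'A+\beta'f$. Differentiating $b(f,g)=0$ gives $\beta q_3+\beta'q_2=0$, so $\beta=\beta'=0$ by lemma 3.3. $\square$

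**Lemma 3.5.** *A family with the properties stated in lemma 3.4 does not exist.*

*Proof.* By symmetry we may take $f$ non-constant. Put $A=f_\zeta$, $g_\zeta=s(\zeta)A$ and $Y=g-sf\ne0$. Since $Y_\zeta=-s_\zeta f$, we have
$$b(f,A)=b(Y,A)=b(Y,A_\zeta)=0. \tag{21}$$
Let $\mathcal U$ be the span of all $A(\zeta)$. The map $b$ does not vanish on $\mathcal U$. By compactness of the surface, $\mathcal U$ is also the span of the polar coefficients of $f$ at all its poles. It contains the polar coefficients of $g$.

At a pole write $f=\zeta^{-l}(Z+f_1\zeta+f_2\zeta^2+\cdots)$. Then (20) gives
$$b(Z,Z)=0,\qquad 2b(Z,f_n)=-\sum_{0<j<n}b(f_j,f_{n-j})\quad(1\le n\le l), \tag{22}$$
and all values of $f$ lie in $f_l+\mathcal U$. The same applies to $g$, unless $g$ is constant, in which case $g\in Z^\perp$. We call the finitely many functions $Z$ arising from the poles of $f$ and $g$ the *leaders*. They are null elements of $\mathcal U$, so $\dim\mathcal U\ge2$.

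By (22), all our functions can be continued along any path on which the leaders do not vanish. The zeros of all branches of the leaders form a countable set, which paths can avoid except at their end points. At an end point where some leaders have a simple zero or a bang, equations (22) are Fuchsian. All the functions then have expansions in $\tau^{1/3}$ and $\log\tau$.

We use the following remark both at such points and at infinity. For generic $\zeta$, $A$ has the dominant leading term occurring in $\mathcal U$, some combination of $A$ and $A_\zeta$ has the next one, and $f$ is at least as dominant as $A$. To see this, expand $A=f_\zeta$ in a basis of $\mathcal U$ with distinct leading terms. The coefficients are linearly independent functions of $\zeta$, so the first two have a non-zero Wronskian.

(a) *Boundedness.* By the remark, $b(f,A)=0$ and (17), all elements of $\mathcal U$ are bounded at the end points just described. Suppose that a leader $Z\in\mathcal D$ has a zero. By (22), a first polar coefficient $\varphi\notin\mathcal D$ at its pole would satisfy $Z^2L\varphi=\text{const}\ne0$, and would diverge logarithmically at that zero. So at such a pole all polar coefficients lie in $\mathcal D$, and the constant term lies in $Z^\perp$.

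(b) *No leader is a Friedmann function.* Otherwise continue to a first bang $t_1$. If a leader has a bang at $t_1$, the polar coefficients at its pole lie in $\mathcal R$, by induction from (22), (F) and boundedness. The polar coefficients at the other poles are holomorphic at $t_1$. Thus no logarithms occur in $\mathcal U$.

Let $p<p'$ be the two lowest exponents in $\mathcal U$, and let $\eta$ be the exponent of $Y$. By (21), $c(\eta,p)=c(\eta,p')=0$. Also $p\ge0$, and the exponent $\frac23$ occurs in $\mathcal U$. No two of $0,\frac13,\frac23$ have a common partner in (17). Hence
$$p=\tfrac23,\qquad(\eta,p')=(\tfrac23,\tfrac43)\ \text{ or }\ (-\tfrac13,\tfrac73).$$
So no leader has exponent 0 or 1. All leaders have a bang at $t_1$, and $\mathcal U\subset\mathcal R$.

Since $\dim\mathcal U\ge2$, either two leaders are not proportional, or some pole has a first polar coefficient not proportional to its leader $Z$. In the latter case this coefficient lies in $Z^\perp\cap\mathcal R$. Either way the exponent $\frac43$ occurs in $\mathcal U$, so $p'=\frac43$ and $\eta=\frac23$.

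By (F) and the remark, $f$ has exponent $-\frac13$ or $\frac23$. Choose $\kappa$ such that $A_\zeta-\kappa A$ has exponent $\frac43$. Then $b(f,A_\zeta-\kappa A)=-b(A,A)$ has exponent at least $-\frac13$. It would have exponent $-2$ if $f$ had exponent $-\frac13$. So $f$ has exponent $\frac23$. So does $g=Y+sf$: if its exponent were $\frac43$, then $g_\zeta=sA$ would force $s=0$ and $\eta=\frac43$.

Thus $A,f,g$ are, in this order, multiples of series
$$\hat A_\alpha=w+a_\alpha w^2+a'_\alpha w^3+\cdots,\qquad\alpha=1,2,3 .$$
The numbers $c_{jk}=c(\frac{2j}3,\frac{2k}3)$ satisfy $c_{11}=c_{12}=0$ and
$$c_{13}:c_{22}=28:24,\qquad c_{14}:c_{23}=54:46,\qquad c_{24}:c_{33}=76:72 .$$
The constant $\Lambda$ does not enter at the orders needed. Orthogonality first gives $a'_\alpha+a'_\beta=-\frac67a_\alpha a_\beta$.

For distinct $\alpha,\beta,\gamma$, the difference $\hat A_\alpha-\hat A_\beta$ is a non-zero element of $\hat A_\gamma^\perp$. By (F) its exponent is $\frac43$, so $a_\alpha\ne a_\beta$. Solving $b(\hat A_\gamma,D_\gamma)=0$ order by order gives
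$$D_\gamma\equiv\frac{\hat A_\alpha-\hat A_\beta}{a_\alpha-a_\beta}=w^2-\tfrac67a_\gamma w^3+d_\gamma w^4+\cdots,\qquad d_\gamma=\tfrac{23}{27}\left(\tfrac67a_\gamma^2-a'_\gamma\right).$$
Now $q_3$ is a non-zero multiple of $b(D_1,D_2)$. Relative to the first coefficient of this series, the second and third are non-zero numerical multiples of $a_1+a_2$ and of
$$76(d_1+d_2)+72\cdot\tfrac{36}{49}\,a_1a_2=\tfrac{3496}{63}(a_1+a_2)^2-\tfrac{1144}{441}\,a_1a_2 .$$
Since $q_3$ does not depend on $\zeta$, neither do $a_1+a_2$ and $a_1a_2$. Hence $a_2$ is constant. But then $A=f_\zeta$ gives $a_1=a_2$, a contradiction.

(c) *The remaining case.* Every leader is now constant or lies in $\mathcal D$.

Let $\Lambda=0$. Then $\mathcal D=\operatorname{span}(1,t)$ and $b(1,\varphi)=\dddot\varphi$. By (a) and (22), $\mathcal U$ consists of polynomials, and $f$ is a polynomial plus at most a logarithm. As $c(p,p')\neq0$ for $p,p'>1$, the relation $b(f,A)=0$ at $t=\infty$ gives $\mathcal U\subset\mathcal D$. But $b$ vanishes on $\mathcal D$.

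Let $\Lambda=3$. A leader without zeros is a multiple of $1$ or $e^{\pm t}$, and (22) then has constant coefficients after division by $Z$. Together with (a), this shows that $\mathcal U$ consists of finite sums of terms $t^ke^{pt}$ with real $p$. The functions $f,g$ differ from such sums at most by elements of $Z^\perp$ with $Z\in\mathcal D$. These have expansions in $e^{\mp t}$ as $\operatorname{Re}t\to\pm\infty$.

Applying (18) to $b(f,A)=0$ at both ends shows that only $|p|\le1$ occurs in $\mathcal U$. At a pole with $Z=1$, a first non-constant polar coefficient would lie in $Z^\perp$ and contain $e^{\sqrt3t}$ or $e^{-\sqrt3t}$. At a pole with $Z=e^{\pm t}$, a first polar coefficient outside $\mathcal D$ would contain $e^{\mp2t}$. So $\mathcal U$ is spanned by constants and elements of $\mathcal D$.

Both kinds must occur, since $b$ does not vanish on $\mathcal U$. At one of the two ends the two dominant terms of $\mathcal U$ are then $e^{\pm t}$ and $1$. By (21), the leading rate of $Y$ solves (18) both for $p=\pm1$ and for $p=0$, which is impossible. $\square$

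**Proposition 3.6.** *An irrotational member of $\mathcal G$ is aligned or is an orthogonally spatially homogeneous Bianchi type I model.*

*Proof.* Locally we may assume that either one $q_\alpha$ vanishes identically, or no $q_\alpha$ vanishes identically on any flow line.

Suppose that $q_1\equiv0$. By lemma 3.2, $\Lambda\ne0$ and $\dot A_1=0$. For $\beta=2,3$ the product $\gamma_{\beta1}A_\beta=\partial_\beta A_1$ is then independent of $t$, whereas $A_\beta$ is not, since $S_\beta\ne S_1=0$. So $\gamma_{\beta1}=0$ and $A_1=A_1(x^1)$. Hence $v=e_1$ satisfies (5).

Suppose that no $q_\alpha$ vanishes. By (16) the field $K$ is the same for all flow lines through an $x^1$-line. By lemmas 3.4 and 3.5, the germs $A_2$ and $A_3$ on these flow lines are algebraic over $K$. Only countably many germs are algebraic over $K$, so continuity gives $\partial_1A_2=\partial_1A_3=0$. By symmetry all $\gamma_{\alpha\beta}$ vanish.

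Then $\Gamma^{\alpha\beta}=0$, and (4) gives $B(A_\alpha,A_\beta)=0$. With $H_\alpha=\dot A_\alpha/A_\alpha$, two of these equations yield $H_1(H_2-H_3)=S_3-S_2\ne0$. So $H_1$ is independent of $x^1$ as well. Thus each $H_\alpha$ depends only on $t$, and after rescaling the coordinates so does each $A_\alpha$. $\square$

## 4. Further invariant properties and subdivision

For the metric (8) put
$$\Delta=\langle N,N\rangle\langle M,M\rangle-\langle N,M\rangle^2,\qquad n=\langle X,N_y\rangle,\qquad m=\langle X,M_z\rangle,$$
$$J=e^{2\psi}\Delta+nm-e^{\psi+\lambda t}\langle N,N\rangle m-e^{\psi-\lambda t}\langle M,M\rangle n .$$
Since $\langle dX,N\rangle=-n\,dy$ and $\langle dX,M\rangle=-m\,dz$, the forms $P^2\wedge P^3$, $Q^2\wedge Q^3$ and $\theta^2\wedge\theta^3$ are in the ratio $e^{2\psi}\Delta:nm:J$. The metric is thus regular where $J\ne0$. The density, the product $S_2S_3$, the expansion $\Theta$ and the vorticity are
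$$\mu=2\Lambda\frac{nm-e^{2\psi}\Delta}{J},\qquad S_2S_3=\Lambda^2\frac{e^{2\psi}\Delta}J,\qquad \Theta=\sqrt{|\Lambda|}\,\frac{J_t}J,\qquad \omega^a\omega_a=\Lambda\frac{e^{4\psi}\Delta\langle N,M\rangle^2}{J^2}. \tag{23}$$

As $S_1=0\ne S_2S_3$, the Petrov type is I unless $S_2=S_3$, that is, unless $Q^i=\kappa P^i$. If this held on an open set with $\kappa\ne0$, we would get $\langle N,M\rangle=0$ and $n/m\propto e^{2\lambda t}$, although $n$ and $m$ do not depend on $t$. The case $\kappa=0$ means $n=m=0$, so that $\Pi$ is constant. Hence *the type is I on an open dense set if and only if $\Pi$ is nowhere locally constant*.

The construction in proposition 3.1 is canonical up to the following freedom:

- isometries of $\mathbb R^4$ and discrete choices;
- shifts of $x$ and reparametrizations of $y$ and $z$;
- rescalings of $N(y)$ and $M(z)$, compensated in $\psi$ and $t$.

For $\Lambda>0$ the rescalings can be used to set $\psi=0$ on $y=0$ and on $z=0$. The Goursat problem for (6) then has a unique local solution for any pair of curves. Their eight components, less two reparametrizations, leave *six free functions of one variable*. For $\Lambda<0$, every admissible holomorphic curve gives solutions, by the Cauchy–Kovalevskaya theorem.

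The three subclasses of $\mathcal A$ found in [8] (proposition 4.1) can now be identified. Let $t_0$ be the number of functionally independent zero-order Riemann invariants.

1. The non-expanding models are, by (23), those with $\Lambda<0$ and $\langle N,N\rangle=0$.
2. The expanding models with $t_0=1$, integrated in [10], have $\Lambda$ as an eigenvalue of $S$, so $nm=0$. If $n=0$ and $N_y$ were not parallel to $N$, then $\Pi$ would depend only on $y$ and $m$ would vanish too. So these are the models in which one of the two curves has a fixed direction.
3. All other models have $t_0=2$.

Equation (6) has elementary solutions when $\langle N,M\rangle=1$. For $\Lambda>0$ take
$$N=(1,f_1(y),0,0),\qquad M=(1,0,f_2(z),f_3(z)),\qquad e^{-\psi}=y-z .$$
This has $t_0=2$ when $f_1$ and $f_2$ are non-constant. For $\Lambda<0$ take
$$N=(h(y),h(y),\cos\chi,\,i\sin\chi),\qquad e^{-\psi}=y+\bar y,$$
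with $h$ holomorphic and non-constant and $\chi\in(0,\pi/2)$ constant. This is non-expanding for $\chi=\pi/4$ and has $t_0=2$ otherwise. Both subclasses left open in [8] thus contain closed-form families with free functions.

## 5. Limit cases

By (23) the vorticity vanishes if and only if $\langle N(y),M(z)\rangle=0$. This requires $\Lambda>0$, because $\langle N,\bar N\rangle>0$ when $\Lambda<0$. We may then take $\psi=0$ and $N,M$ of unit length, and the two curves span mutually orthogonal subspaces.

If they lie in complementary planes, choose $X_0(y)$ in the first plane and $T_0(z)$ in the second. This gives
$$\Lambda\,ds^2=-dt^2+dx^2+[e^t+g_1(y)\cos x]^2dy^2+[e^{-t}+g_2(z)\sin x]^2dz^2. \tag{24}$$
Otherwise one curve, say $M$, is constant. Choosing $X_0(y)$, $T_0(y)$ with $\langle dX_0,T_0\rangle=0$ gives
$$\Lambda\,ds^2=-dt^2+dx^2+[e^t+g_1(y)\cos(x+g_2(y))]^2dy^2+e^{-2t}dz^2. \tag{25}$$
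These are the two families of [7].

If $\mu$ vanished on an open set, then by analyticity in $x$ we would have $nm=e^{2\psi}\Delta$ for all real $x$. For $\Lambda>0$ this fails because $\Delta>0$ and $n$ has zeros. For $\Lambda<0$ it fails because $nm=|n|^2\geq0>\Delta$. So no aligned model is an Einstein space.

Finally, a constant $\Pi$ gives type D metrics with $\mu=-2\Lambda$. The Gödel universe is the case $\Lambda<0$ with $N$ constant and $\langle N,N\rangle=0$.

## 6. Conclusion and discussion

Combining theorem 2.1, propositions 3.1 and 3.6, and sections 4 and 5, we obtain the classification.

**Theorem 6.1.** *Consider a Petrov type I solution of (1) with geodesic $u^a$, for any $\Lambda$ and $\mu$. Around each point of an open dense set, it is either an orthogonally spatially homogeneous Bianchi type I model, or has $\Lambda\ne0$ and is given by (6)–(8) with non-constant $\Pi$. Conversely, all data (6)–(8) with nowhere locally constant $\Pi$ give solutions of (1) that are of type I on an open dense set. In particular:*

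1. *The rotating models are exactly the metrics (8) of this kind with $\langle N,M\rangle\ne0$. They exist for both signs of $\Lambda$.*
2. *The irrotational models are the Bianchi type I models and, for $\Lambda>0$ only, the families (24) and (25).*
3. *The models with $\mu=0$ are of Bianchi type I, and hence are the Kasner metrics and their generalizations with a cosmological constant.*

Statement 1 solves the consistency problem posed in [8]. Statement 2 is the generalized silent universe conjecture, and for $\Lambda=0$ it is the original conjecture of [3, 4]. Statement 3 is conjecture 5.2 of [8]. Theorem 2.1, whose proof in [8] uses computer algebra, enters only in the completeness part of statement 1 and in excluding rotation in statement 3.

Two questions lie outside this classification. Equation (6) is always locally solvable, but we have not solved it in closed form for arbitrary curves. The rotating models of Petrov type D need not satisfy (5) and require a separate analysis.
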